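\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ddim}{\mathrm{ddim}(\X)}
\newcommand{\dist}[2]{\dd(#1,#2)}
\newcommand{\dnn}[1]{\dd_{\mathrm{nn}}(#1)}
\newcommand{\dne}[1]{\dd_{\mathrm{ne}}(#1)}
\newcommand{\nenemy}[1]{\mathrm{ne}(#1)}

\title{Elementary Coresets for the Nearest-Neighbor Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{nearest-neighbor rule} classifies a query point by copying the label of the closest point in a training set $P$. A subset $R\subseteq P$ is an \emph{$\eps$-coreset} for this rule if, on every query, applying the rule to $R$ returns the label of some $\eps$-approximate nearest-neighbor in $P$. Flores-Velazco and Mount showed that doubling spaces admit coresets whose size is governed by the boundaries between classes, and that these can be found in subquadratic worst-case time. Their proof goes through bounds on chromatic density, and it imports the dynamic search structure of Cole and Gottlieb.

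This paper proves their theorem with neither ingredient. The coreset property comes from one chain of inequalities. The running time comes from cutting the points into small blocks, without regard to their geometry, and preprocessing each block by brute force. The proof is self-contained, and gives a deterministic $\bigOh(n^{7/4})$-time algorithm for $n$ points in any number of classes.
\end{abstract}

\section{Introduction}

Consider a \emph{training set} $P$ of $n$ points in a metric space $(\X,\dd)$, where each point $p$ carries a \emph{label} $l(p)$ that names its \emph{class}. To classify a query point $q\in\X$, the \emph{nearest-neighbor rule} finds the point of $P$ closest to $q$ and reports its label. Since the rule keeps all of $P$ in memory and searches it on every query, one would like to discard most of the training set. This task is known as \emph{nearest-neighbor condensation}~\cite{hart,ritter,gkn}.

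Classical condensation only protects the labels of the training points. Flores-Velazco and Mount~\cite{fm} introduced \emph{coresets} for the nearest-neighbor rule, which give an approximate guarantee for every query in $\X$. Their main theorem bounds both the size of such a coreset and the time needed to find it. This paper gives a short proof of that theorem, in which the only geometric facts used are the triangle inequality and the definition of a doubling space.

\paragraph*{Preliminaries.}
For $q\in\X$ and $S\subseteq P$, let $\dnn{q,S}=\min_{s\in S}\dist{q}{s}$, which is $\infty$ when $S$ is empty. A point attaining the minimum is a \emph{nearest-neighbor} of $q$ in $S$. A point $p\in P$ is an \emph{$\eps$-approximate nearest-neighbor} of $q$ in $P$ if $\dist{q}{p}\le(1+\eps)\,\dnn{q,P}$.

We assume that there are at least two classes, as otherwise one point represents all of $P$. The \emph{enemies} of $p\in P$ are the points of $P$ with a label other than $l(p)$. Let $\nenemy{p}$ be a closest enemy of $p$, with ties broken in any fixed way, and let $\dne{p}=\dist{p}{\nenemy{p}}$. We write $\kappa=|\{\nenemy{p}\mid p\in P\}|$ for the number of \emph{nearest-enemy points}. For the analysis, distances are scaled so that $P$ has diameter $1$. The \emph{margin} of $P$ is then $\gamma=\min_{p\in P}\dne{p}$.

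Let $B(c,\rho)$ be the closed ball with center $c$ and radius $\rho$. The space is \emph{doubling} if there is a constant $\lambda$ such that every ball is covered by $\lambda$ balls of half its radius. Repeating this $j$ times covers a ball of radius $\rho$ by $\lambda^j$ balls of radius $\rho/2^j$. The \emph{doubling dimension} is $\ddim=\log\lambda$, with all logarithms in base~2. As in~\cite{fm}, asymptotic notation hides factors that depend only on $\ddim$. Evaluating a distance, performing an arithmetic operation, and comparing two numbers or labels each take constant time.

\paragraph*{Related Work.}
Condensation goes back to the \emph{consistent} subsets of Hart~\cite{hart} and the \emph{selective} subsets of Ritter et al.~\cite{ritter}. Gottlieb, Kontorovich and Nisnevitch~\cite{gkn} obtained size guarantees by selecting a $\gamma$-net of $P$. They build the net one scale at a time, so their time bound becomes quadratic when the margin is exponentially small.

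The closest work is~\cite{fm}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. That proof has three steps. First, it bounds how far condensation can lower the \emph{chromatic density} of a query, and derives the coreset property by treating queries of high and low density separately. Second, it analyzes $\alpha$-RSS, an extension of the RSS algorithm~\cite{rss} that selects points greedily in order of nearest-enemy distance. Third, it accelerates this algorithm with an approximate search structure for each class and a dynamic one for the selected points, and indicates how the size analysis adapts to the resulting errors. In doubling spaces, the third step rests on the data structure of Cole and Gottlieb~\cite{cg}. Later work~\cite{avd} gives a boundary-sensitive data structure for the same queries in Euclidean space.

Our selection rule is that of $\alpha$-RSS without the ordering, and our count of the selected points is the charging argument of~\cite[Section~3.2]{fm}. Our replacement for the search structures also combines known ideas. That a smallest ball holding $k$ points has only $\bigOh(k)$ points around it is the basis of ring separators in doubling spaces~\cite{kl,hm,mms}. Removing such balls repeatedly is known as quorum clustering~\cite{quorum}, and searching a sequence of removed balls is the idea of the list of clusters~\cite{lc}. Searching a set block by block is the classical technique for decomposable problems~\cite{bs}. No result of these papers is assumed in our proof.

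\paragraph*{Contributions.}
Following~\cite{fm}, a nonempty subset $R\subseteq P$ is an \emph{$\eps$-coreset for the nearest-neighbor rule} if, for all $q\in\X$, each nearest-neighbor of $q$ in $R$ shares its label with some $\eps$-approximate nearest-neighbor of $q$ in $P$. We prove the following.

\begin{theorem}\label{thm:main}
Let $P$ be a training set of $n$ points in a doubling metric space $(\X,\dd)$, and let $0<\eps\le1$. Then $P$ has an $\eps$-coreset for the nearest-neighbor rule with at most
\[
  \kappa\,\log\frac{2}{\gamma}\,\left(\frac{96}{\eps}\right)^{\ddim}
\]
points, and a deterministic algorithm finds it in $\bigOh(n^{7/4})$ worst-case time.
\end{theorem}

This implies~\cite[Theorem~1]{fm}, which asserts size $\bigOh(\kappa\log\frac1\gamma\,(1/\eps)^{\ddim+1})$ and subquadratic worst-case time. (As usual, the factors $\log\frac1\gamma$ and $1/\eps$ in that bound are read as being at least $1$.) Our time bound does not depend on $\eps$, $\gamma$, $\kappa$, or the number of classes, which the implementation in~\cite{fm} takes to be constant. The proof is simpler in three ways:
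\begin{itemize}
\item Chromatic density disappears, along with the lemma and the case analysis built on it. If the coreset changes the label of a query, then the point it returns is itself the enemy that the argument needs.
\item There is one algorithm, analyzed once. It visits the points in any order and needs distances only up to a factor of two.
\item No search structure is imported. The structure of~\cite{cg}, whose construction is the subject of a paper of its own, is replaced by Lemma~\ref{lem:block}, which uses no nets, no hierarchy of scales and no updates.
\end{itemize}
The price of being self-contained is the exponent $7/4$, since~\cite{cg} leads to $\bigOh(n\log n)$ time. The closing remark explains how the same import gives that bound here as well.

\section{Coreset Characterization}

For $\alpha\ge0$, a subset $R\subseteq P$ is called \emph{$\alpha$-selective}~\cite{fm} if
\[
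  \dnn{p,R}<\frac{\dne{p}}{1+\alpha}\qquad\text{for all }p\in P.
\]
The next statement appears in~\cite[Section~2.2]{fm}. We prove it directly, with the same constant.

\begin{lemma}\label{lem:coreset}
If $R$ is $\alpha$-selective for $\alpha=2/\eps$, then $R$ is an $\eps$-coreset.
\end{lemma}

\begin{proof}
Given $q\in\X$, let $p$ and $r$ be nearest-neighbors of $q$ in $P$ and in $R$, respectively. If $l(r)=l(p)$, there is nothing to prove. Otherwise $r$ is an enemy of $p$, so
\[
  \dist{q}{r}-\dist{q}{p}
  \;\le\;\dnn{p,R}
  \;\le\;\frac{\dist{p}{r}}{1+\alpha}
  \;\le\;\frac{\dist{q}{r}+\dist{q}{p}}{1+\alpha}.
\]
Here the first step is the triangle inequality $\dnn{q,R}\le\dist{q}{p}+\dnn{p,R}$. Rearranging gives $\dist{q}{r}\le(1+2/\alpha)\,\dist{q}{p}$. Thus $r$ is itself an $\eps$-approximate nearest-neighbor of $q$ in $P$.
\end{proof}

\section{Coreset Computation}

\subsection{An Algorithm for $\alpha$-Selective Subsets}

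Call $\tilde x$ an \emph{estimate} of $x\in[0,\infty]$ if $x\le\tilde x\le2x$. Algorithm~\ref{alg:select} makes one pass over $P$, and keeps each point that appears to be far from those already kept, relative to its nearest-enemy distance. The analysis holds however the estimates are produced.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Training set $P$ and parameter $\alpha\ge0$}
\KwOut{An $\alpha$-selective subset $R\subseteq P$}
$R\gets\emptyset$\;
\ForEach{$p\in P$, in any order}{
  $a\gets$ an estimate of $\dne{p}$\;
  $b\gets$ an estimate of $\dnn{p,R}$\;
  \If{$2(1+\alpha)\,b\ge a$}{
    $R\gets R\cup\{p\}$\;
  }
}
\KwRet{$R$}
\caption{Selection from estimates}\label{alg:select}
\end{algorithm}

\begin{lemma}\label{lem:size}
The output of Algorithm~\ref{alg:select} is $\alpha$-selective, and its size is at most
$\kappa\,\log\frac2\gamma\,\bigl(32(1+\alpha)\bigr)^{\ddim}$.
\end{lemma}

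\begin{proof}
When a point $p$ is rejected, we have $(1+\alpha)\,\dnn{p,R}\le(1+\alpha)\,b<a/2\le\dne{p}$, and $R$ only grows afterwards. A selected point is at distance zero from the output. Hence the output is $\alpha$-selective.

Group the selected points $p$ by their nearest-enemy $e=\nenemy{p}$ and by the power of two $\sigma$ with $\sigma/2<\dne{p}\le\sigma$. Since $\gamma\le\sigma\le1$, there are at most $\kappa\log\frac2\gamma$ groups. The group of $(e,\sigma)$ lies in $B(e,\sigma)$. Just before one of its points $p$ is selected,
\[
  \dnn{p,R}\;\ge\;\frac b2\;\ge\;\frac{a}{4(1+\alpha)}\;>\;\frac{\sigma}{8(1+\alpha)},
\]
so any two points of the group are more than $\sigma/(8(1+\alpha))$ apart. Cover $B(e,\sigma)$ by $\lambda^j$ balls of radius $\sigma/2^j$, where $j=\lceil\log(16(1+\alpha))\rceil$. Each of them holds at most one point of the group, and $\lambda^j\le(32(1+\alpha))^{\ddim}$.
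\end{proof}

\subsection{Subquadratic Algorithm}

It remains to produce the $2n$ estimates faster than by linear search. We do so by searching small blocks of points separately, using the following immediate fact.
\begin{quote}
$(\ast)$\quad The minimum of an estimate of $\dnn{q,S}$ and an estimate of $\dnn{q,S'}$ is an estimate of $\dnn{q,S\cup S'}$.
\end{quote}
Because the blocks are small, we can afford to preprocess them by brute force.

\begin{lemma}\label{lem:block}
Let $k\ge2$ be an integer. A set $S\subseteq P$ of at most $k^2$ points can be preprocessed in $\bigOh(k^5)$ time so that, for any $q\in\X$, an estimate of $\dnn{q,S}$ can be found in $\bigOh(k)$ time.
\end{lemma}

\begin{proof}
If $|S|<k$, answer queries by scanning $S$. Otherwise, let $B(c,\rho)$ be a ball of least radius that has its center in $S$ and holds at least $k$ points of $S$. Note that $\rho>0$, as $k\ge2$. Store $c$, $\rho$ and the list $N=S\cap B(c,4\rho)$, and recurse on $S\setminus B(c,\rho)$ with the same $k$. At most $k$ balls are removed in total.

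The list $N$ has fewer than $\lambda^4k$ points. Indeed, $B(c,4\rho)$ is covered by $\lambda^4$ balls of radius $\rho/4$. If one of these held $k$ points of $S$, so would the ball of radius $\rho/2$ around any of those points, contradicting the choice of $\rho$.

A query $q$ is answered as follows.
\begin{description}
\item[Case 1:] $\dist{q}{c}\le2\rho$. A nearest-neighbor $s$ of $q$ in $S$ satisfies $\dist{q}{s}\le\dist{q}{c}\le2\rho$, so $s\in N$. Scan $N$, return the exact distance, and stop.
\item[Case 2:] $\dist{q}{c}>2\rho$. Every point of $B(c,\rho)$ is at distance at least $\dist{q}{c}-\rho\ge\dist{q}{c}/2$ from $q$, so $\dist{q}{c}$ is an estimate of $\dnn{q,S\cap B(c,\rho)}$. Return the minimum of $\dist{q}{c}$ and the recursive answer for $S\setminus B(c,\rho)$. This is correct by $(\ast)$ and induction.
\end{description}
A query spends constant time on each of at most $k$ balls and performs a single scan of $\bigOh(k)$ points, so it takes $\bigOh(k)$ time.

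For the preprocessing, begin by sorting $S$ by distance from each of its points, in $\bigOh(k^4\log k)$ total time. Each ball is then found in $\bigOh(k^4)$ time, by reading the sorted list of every remaining point up to its $k$th remaining entry. One more scan gives $N$. With at most $k$ balls, the total is $\bigOh(k^5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:select} with $\alpha=2/\eps$, so that $1+\alpha\le3/\eps$. By Lemmas~\ref{lem:coreset} and~\ref{lem:size}, the output is an $\eps$-coreset of the stated size.

To obtain the estimates, let $k=\lceil n^{1/4}\rceil\ge2$. Sort $P$ by label and cut the sorted list into blocks of $k^2$ consecutive points, the last one possibly shorter. Likewise, each time $R$ has gained $k^2$ new points, make them a block. Each of $P$ and $R$ has at most $k^2$ blocks, so preprocessing every block by Lemma~\ref{lem:block} when it is formed costs $\bigOh(k^7)$ time overall.

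When $p$ is visited, we need its distance to two sets: the current $R$, and the enemies of $p$. \emph{Each of these sets is a union of at most $k^2$ blocks and at most $2k^2$ further points.} For $R$ this is clear. For the enemies, the class of $p$ is an interval of the sorted list, so only the blocks containing its two ends can mix enemies of $p$ with non-enemies. Query the blocks, scan the further points, and take the minimum. By $(\ast)$, this gives an estimate in $\bigOh(k^3)$ time.

There are $2n\le2k^4$ estimates to compute, so the total time is $\bigOh(k^7)=\bigOh(n^{7/4})$.
\end{proof}

\paragraph*{Remark.}
The following is not needed for Theorem~\ref{thm:main}. In constant doubling dimension, the structure of Cole and Gottlieb~\cite{cg} supports insertions and factor-two nearest-neighbor queries in $\bigOh(\log n)$ time each. Keeping $R$ in such a structure gives the estimates $b$. For the estimates $a$, go through the classes in order, querying all points of a class before inserting them. Do the same in reverse order with a new structure, and take the smaller answer for each point. By $(\ast)$, this implements Algorithm~\ref{alg:select} in $\bigOh(n\log n)$ time, again for any number of classes.

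\end{document}
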